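\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ago}{\mathfrak a}
\newcommand{\vgo}{\mathfrak v}
\newcommand{\of}{\mathfrak o}
\newcommand{\X}{\mathfrak X}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\slope}{sl}
\newcommand{\pg}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1.} ---\itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textbf{Proof.} --- }{\hfill$\square$\par\medskip}

\title{The Guo--Jacquet trace formula\\ for Godement--Jacquet test functions}
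\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra of degree $d$ over a number field. We extend the relative trace formula of Chaudouard and Li for the involutions of $GL_N(D)$ to the non-compactly supported test functions $f_s$ that weight the spectrum by the standard $L$-function. The geometric expansion converges absolutely for $\Re s>Nd$, that is, as soon as $f_s$ is integrable. This abscissa cannot be lowered in general. The spectral expansion continues meromorphically to $\C$, term by term, with a functional equation. It also equals a second spectral expansion, which gives an identity of Motohashi type in every rank.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The relative trace formula and its test functions}

\pg{1.1.1.} Let $F$ be a number field with adele ring $\A$, let $D$ be a central division algebra over $F$ of dimension $d^2$, and let $V=D^N$. Put $\g=\mathrm{End}_D(V)$, $G=GL_D(V)$ and $|g|=|\mathrm{Nrd}\,g|_\A$. Fix diagonal matrices $\theta,\theta'$ with entries $\pm1$, of signatures $(p,q)$ and $(p',q')$, and let $H,H'$ be their centralizers. Fix a character $\eta$ of $F^\times\R_+^\times\bs\A^\times$, viewed on $G(\A)$ through the reduced norm.

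The main theorem of Chaudouard and Li \cite[\S4.3]{CL} regularizes the integral of the automorphic kernel over $H'\times H$ against $\eta$. It is the identity of absolutely convergent sums of continuous linear forms
\begin{equation}\tag{1.1}
\sum_{\chi\in\X(G)}J_\chi(f)=\sum_{\of}J_\of(f),\qquad f\in\Sc(G(\A)).
\end{equation}
Here $\X(G)$ is the set of cuspidal data and $\of$ runs over the rational points of the categorical quotient of $G$ by $H'\times H$. Each term is the constant term of an exponential polynomial $T\mapsto J^T_\bullet(f)$.

\pg{1.1.2. Inserting an $L$-function.} Write $f=f_S\otimes1_{K^S}$, where $S$ is a finite set of places containing the archimedean ones and those at which $D$ or $\eta$ ramifies. Let $\g(\mathcal O^S)$ be the ring of integral matrices outside $S$, and put
\begin{equation}\tag{1.2}
f_s=f_S\otimes\bigl(1_{\g(\mathcal O^S)}|\cdot|^s\bigr)=\sum_{\nu\geq1}f^{(\nu)}\nu^{-s}.
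\end{equation}
Each $f^{(\nu)}$ is a Schwartz function and $f^{(1)}=f$. Passing from $f$ to $f_s$ multiplies the contribution of a cuspidal representation $\Pi$ by $L^S(s-\frac{Nd-1}2,\Pi)$.

If $f\neq0$, the function $f_s$ has non-compact support at infinitely many places, so (1.1) does not apply to it. It is integrable exactly when $\Re s>Nd$. We ask whether (1.1) holds in this whole half-plane, and what becomes of it further left, where the central point $s=Nd/2$ lies.

\pg{1.1.3. Earlier work.} For Arthur's trace formula, the extension to functions with integrable derivatives is due to Finis, Lapid and M\"uller \cite{FLM,FL}, and functions such as $f_s$ were one of its motivations. See \cite{Wo} for the invariant formula weighted by $L$-functions, and \cite{Al} for a continuation in the case of $GL(2)$.

For $N=2$ and $D=F$, the second question leads to Motohashi's formula \cite{Mo}. Michel and Venkatesh \cite{MV} explained that formula by a torus period of a product of two Eisenstein series, and Nelson \cite{Ne} regularized this period. Wu \cite{Wu} derived it from a trace formula with test functions on the space of $2\times2$ matrices. Besides \cite{CL}, this is the work closest to ours. Yang \cite{Ya} treats non-split tori of $GL(2)$. Dobrowolski, Jana and Nunes \cite{DJN} use products of two mirabolic Eisenstein series to obtain a different reciprocity in higher rank. We know of no earlier result on either question for the Guo--Jacquet formula with $N>2$.

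\subsection{Statement of the results}

\pg{1.2.1.} We define $J_\bullet(f_s)$ to be the Dirichlet series $\sum_\nu J_\bullet(f^{(\nu)})\nu^{-s}$, or its analytic continuation.

\begin{stat}{Theorem 1.2.1.1}
Let $D,N,\theta,\theta',\eta$ be arbitrary and let $f=f_S\otimes1_{K^S}\in\Sc(G(\A))$.
\begin{enumerate}
\item For every $\sigma>Nd$, the sum $\sum_{\nu}\sum_\of|J_\of(f^{(\nu)})|\,\nu^{-\sigma}$ is finite, and is a continuous seminorm of $f_S$.
\item The series $\sum_\nu\sum_\chi J_\chi(f^{(\nu)})\nu^{-s}$ converges absolutely for $\Re s$ large. There is a non-zero polynomial $b$, independent of $f$, with all its roots in the segment $[0,Nd]$, such that $s\mapsto(b(s)J_\chi(f_s))_\chi$ extends to an entire function with values in $\ell^1(\X(G))$.
\item For $\Re s>Nd$ we have
\[\sum_{\chi\in\X(G)}J_\chi(f_s)=\sum_\of J_\of(f_s).\]
\item If $p=q=p'=q'$ and $\eta=1$, there is an $f$ for which the sum in 1 diverges at $\sigma=Nd$.
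\end{enumerate}
\end{stat}

Formula (1.1) is the limit of assertion 3 as $s\to+\infty$.

\pg{1.2.2. A dual expansion.} To the left of $\Re s=Nd$, a second spectral expansion takes the place of the geometric one. We have $f_s=\Phi_s|\cdot|^s$, where
\[\Phi_s=(f_S|\cdot|_S^{-s})\otimes1_{\g(\mathcal O^S)}\in\Sc(\g(\A)).\]
We shall in fact allow any Schwartz function $\Phi$ on $\g(\A)$. Let $\iota(g)={}^tg^{-1}$, an isomorphism of $G$ onto $GL_N(D^{\mathrm{op}})$. Let $\hat\Phi$ be the Fourier transform for the pairing $\mathrm{Trd}({}^t\zeta\,\xi)$ between $M_N(D^{\mathrm{op}})$ and $\g$.

\begin{stat}{Theorem 1.2.2.1}
For $\Phi\in\Sc(\g(\A))$, let $J_\chi(\Phi,s)$, $\chi\in\X(G)$, and $J^\vee_\chi(\Phi,s)$, $\chi\in\X(H'\times H')$, be the functions defined in \S3.2.3. After multiplication by $b(s)$, both families are entire with values in $\ell^1$. We have $J_\chi(\Phi_s,s)=J_\chi(f_s)$, and
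\begin{equation}\tag{1.3}
\sum_{\chi\in\X(G)}J_\chi(\Phi,s)=\sum_{\chi\in\X(H'\times H')}J^\vee_\chi(\Phi,s)
\end{equation}
on all of $\C$. Moreover $J_\chi(\Phi,s)=J_{\iota\chi}(\hat\Phi,Nd-s)$, the right side being formed with $D^{\mathrm{op}}$ and $\eta^{-1}$. The same functional equation holds for $J^\vee_\chi$.
\end{stat}

\pg{1.2.3. Cuspidal terms.} They are computed in Theorem 3.5.1.1. Take $D=F$, $N=2n\geq4$, $p=p'=n$, $\eta^2=1$ and $s=n$. For $\Phi$ unramified outside $S$, and in view of \cite{FJ}, identity (1.3) takes the form
\begin{multline*}
\sum_{\Pi}L^S(\tfrac12,\Pi)^2L^S(\tfrac12,\Pi\otimes\eta)\,h(\Pi)+\cdots\\
=\sum_\pi\int_\R\bigl|L^S(\tfrac12+it,\pi)L^S(\tfrac12+it,\pi\otimes\eta)\bigr|^2\,h^\vee(\pi,t)\,dt+\cdots.
\end{multline*}
Here $\Pi$ runs over the symplectic cuspidal representations of $GL_{2n}$, and $\pi$ over all cuspidal representations of $GL_n$ that are trivial on $\R_+^\times$. The weight $h$ is built from $\Phi_S$ and the Shalika functional, and $h^\vee$ is a product of local traces. The dots stand for the constant Laurent coefficients of the other terms.

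\pg{1.2.4. Method and limits.} Integration over $H$ turns the kernel of $f_s$ into a product of two degenerate Eisenstein series. We regularize its period over $H'$ in the manner of \cite{JLR,Zy}, using families of approximate constant terms as in \cite{BC}. This gives the continuation, but with apparent poles far to the right of $Nd$. We remove them by a local argument based on the representations of a Euclidean quiver.

On the geometric side we use the semistability of a lattice equipped with two involutions, an idea taken from Chaudouard's work \cite{Ch} on Arthur's formula. It bounds all the terms by Dirichlet series with non-negative coefficients. Landau's theorem then converts the absence of spectral poles into convergence.

We do not treat arbitrary integrable test functions. Assertion 1 concerns the distributions, not the integral of the absolute value of the modified kernel. As in \cite{CL}, the non-cuspidal terms are not made explicit.

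\subsection{The example of $GL(2,D)$}

\pg{1.3.1.} Let $N=2$ and $\theta=\theta'=\mathrm{diag}(1,-1)$. The product of the constant terms of the two Eisenstein series has four terms. By (2.3) below, their exponents are $d^2\alpha$ (twice), $ds\,\alpha$ and $d(2d-s)\alpha$, where $\alpha$ is the simple root. The first two terms are those subtracted in \cite{CL}. The last two exponents vanish at $s=0$ and $s=2d$, so no pole can appear to the right of $Nd$.

This example is misleadingly simple. If $N=2n$ and $p=p'=n$, one exponent vanishes at $s=d(n^2+1)$, which exceeds $Nd$ as soon as $n\geq2$. Reaching $\Re s>Nd$ therefore requires cancellation between the contributions of different parabolic subgroups.

\subsection{Organization of the article}

\pg{1.4.1.} Section 2 contains the notation and the truncation lemmas. Section 3 proves Theorem 1.2.2.1 and assertion 2 of Theorem 1.2.1.1. Section 4 proves the other three assertions.

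\section{Preliminaries}

\subsection{General notation}

\pg{2.1.1.} We use Arthur's notation, the compact subgroup $K$ and the measures of \cite[\S\S2.1--2.3]{CL}. A prime on a subgroup denotes its intersection with $H'$.

Unless otherwise stated, parabolic subgroups of $G$ are assumed to contain $P_0'$. Those contained in $Q$ represent the $Q'(F)$-conjugacy classes of parabolic subgroups that lie in $Q$ and contain $\theta'$ \cite[\S2.2]{CL}. For $T\in\ago_0$, let $T_P$ be the projection of $wT$ on $\ago_P$, where $w$ is a Weyl element such that $w^{-1}Pw$ is standard. Put $[M_Q']^Q=M_Q'(F)\bs(M'_Q(\A)\cap M_Q(\A)^1)$.

\pg{2.1.2.} For $P_1\subset P_2\subset Q$, Arthur's function $\sigma_{P_1}^{P_2}$ is taken relative to $Q$. It vanishes identically if $P_1=P_2\neq Q$. By \cite[\S6]{A1},
\begin{equation}\tag{2.1}
\tau_{P_1}^P\hat\tau_P^Q=\sum_{P\subset P_2\subset Q}\sigma_{P_1}^{P_2},
\end{equation}
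and for $Z\in\ago_{P_1}^Q$ in the support of $\sigma_{P_1}^{P_2}$ we have
\begin{equation}\tag{2.2}
\tau_{P_1}^{P_2}(Z)=1,\qquad \|Z\|\ll\sum_{\alpha\in\Delta_{P_1}^{P_2}}\la\alpha,Z\ra.
\end{equation}

\pg{2.1.3. Cuspidal components.} Let $L$ be $G\times G$, or $H'\times H'$, or the diagonal subgroup $G$. Put $P_L=(P\times P)\cap L$ and $[L]_P=M_{P_L}(F)N_{P_L}(\A)\bs L(\A)$, and let $\|\cdot\|_P$ be the height on $[L]_P$. Fix a level. For a weight $w$ on $[L]_P$ in the sense of \cite{BCZ}, let $\Tc_w$ be the Fr\'echet space of smooth functions of that level all of whose right derivatives are $O(w)$. We write $\Tc_B$ when $w=\|\cdot\|_P^B$.

We use the following facts \cite[\S\S2.9--2.10]{BCZ}. There is a $B_0$, independent of $w$, such that every $\psi\in\Tc_w$ is the sum in $\Tc_{w\|\cdot\|^{B_0}}$ of its components $\psi_\chi$, $\chi\in\X(L)$. For every continuous seminorm $\mathcal N$ on the latter space, $\sum_\chi\mathcal N(\psi_\chi)$ is a continuous seminorm on $\Tc_w$. (To obtain this from the kernel bound \cite[Lemma 2.10.1.1]{BCZ}, recalled in \cite[\S3.1]{CL}, apply that bound with the weight $w^{-1}$. Then write $\psi=R(h_1)R(z)\psi+R(h_2)\psi$, with $z$ in the enveloping algebra and $h_1,h_2\in C_c^k$, $k$ large.)

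The map $\psi\mapsto\psi_\chi$ commutes with constant terms, right translations, and left translations by $A_{P_L}^\infty$. It is induced from the Levi subgroup, so the restriction of $\psi_\chi$ to $M_{P_L}(\A)$ depends only on that of $\psi$.

\pg{2.1.4.} Let $P$ be maximal in $Q$ and let $\vgo=\mathfrak n_P\cap\mathfrak m_Q$. Denote by $w_P^Q$ the weight $d^P(\alpha,\cdot)$ of \cite[\S2.1]{CL}, where $\alpha$ is the simple root occurring in $\vgo$. If $\Omega$ is compact, $a\in A_0^\infty$ and $x\in M_P(F)N_P(\A)a\Omega$, then $w_P^Q(x)$ is, up to bounded factors, the minimum of $e^{\la\beta,H_0(a)\ra}$ over the roots $\beta$ in $\vgo$. On $G\times G$ put $w_P^Q(x_1,x_2)=\min_iw_P^Q(x_i)$.

\begin{stat}{Lemma 2.1.4.1}
For $B,r\geq0$ there is a continuous seminorm $\mathcal N$ on $\Tc_B([L]_Q)$ such that
\[|\psi(l)-\psi_{P_L}(l)|\leq\mathcal N(\psi)\,\|l\|_P^B\,w_P^Q(l)^{-r},\qquad l\in L(\A).\]
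\end{stat}

\begin{pf}
This is the argument of \cite[I.2.10]{MW}. We may assume $w_P^Q(l)\geq1$. By reduction theory we may take $l\in N_{P_L}(\A)a\omega$, with $a\in L(\A)\cap(A_0^\infty)^2$ and $\omega$ bounded. The function $n\mapsto\psi(na\omega)$ factors through a real torus that depends only on the level. Its distance to its mean is therefore bounded by its derivatives of any given positive order. Finally, $\mathrm{Ad}(a\omega)^{-1}$ has norm $O(w_P^Q(l)^{-1/[F:\mathbb Q]})$ on the archimedean points of $\vgo\oplus\vgo$.
\end{pf}

\subsection{Types and exponents}

\pg{2.2.1.} A parabolic subgroup $P$ stabilizes a flag $V_j=W_1\oplus\dots\oplus W_j$, where $M_P=\prod_iGL_D(W_i)$. Let $n_i=\dim_DW_i$ and let $(p_i',q_i')$ be the signature of $\theta'$ on $W_i$.

A \emph{type} $\bt$ consists of such a $P$ and integers $0\leq p_i,q_i\leq n_i$ with $\sum p_i=p$ and $\sum q_i=q$. We write $\bt_1\leq\bt$ if $\bt$ arises from $\bt_1$ by merging consecutive blocks and adding the corresponding integers. In that situation $P_1$ and $Q$ always denote the parabolic subgroups of $\bt_1$ and $\bt$. The type with one block is denoted by $G$. Put
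\[\delta_i=p_i+q_i-n_i,\qquad u_i=(p_i-q_i,\;p_i'-q_i')\in\mathbb Z^2,\]
and let $|u_i|$ be the sum of the absolute values of the two coordinates. We call $\bt$ \emph{neutral} if all the $\delta_i$ vanish, and \emph{mixed} if $0<|\delta_i|<|u_i|$ for some $i$.

If $a\in A_P^\infty$ acts on $W_i$ by $t_i$, we give $Z=H_P(a)$ the coordinates $z_i=\log|t_i|_\A$. Define
\[\la\lambda_\bt(s),Z\ra=sd\sum_i\delta_iz_i+d^2\sum_{i<k}\bigl(p_k(n_i-p_i)+q_k(n_i-q_i)\bigr)(z_i-z_k),\]
and let $\mu_\bt(s)$ be the restriction of $\lambda_\bt(s)-2\rho_{P'}$ to $\ago_P$. Here $2\rho_{P'}$ is the modulus exponent of $P'$, so that $\la2\rho_{P'},Z\ra=d^2\sum_{i<k}(p_i'p_k'+q_i'q_k')(z_i-z_k)$. Now
\[p_k(n_i-p_i)+q_k(n_i-q_i)-p_i'p_k'-q_i'q_k'=\tfrac12(n_i\delta_k-\delta_in_k-\delta_i\delta_k-u_i\cdot u_k),\]
and $\sum\delta_i=0$. Hence $\la\mu_\bt(s),Z\ra=d^2\sum_ie_iz_i$, with
\begin{equation}\tag{2.3}
e_i=\Bigl(\frac sd-\frac N2\Bigr)\delta_i+\frac12\delta_i(\delta_{<i}-\delta_{>i})+\frac12u_i\cdot(u_{<i}-u_{>i}).
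\end{equation}
An index such as $<i$ denotes a partial sum.

For $\bt_1\leq\bt$, the forms $\lambda_{\bt_1}$ and $\mu_{\bt_1}$ restrict to $\lambda_\bt$ and $\mu_\bt$ on $\ago_Q$. Let $\mu_{\bt_1}^\bt(s)$ be the linear form $T\mapsto\la\mu_{\bt_1}(s),T_{P_1}^Q\ra$ on $\ago_0$. It vanishes exactly when the ratio $e_i/n_i$, computed for $\bt_1$, is constant on each block of $\bt$. The exponents of a neutral type do not depend on $s$.

\begin{stat}{Lemma 2.2.1.1}
Let $\bt$ be neutral, and let $\bt_1\leq\bt$ be neither neutral nor mixed. Then $\mu_{\bt_1}^\bt(s)\neq0$ for $\Re s>Nd$.
\end{stat}

\begin{pf}
Suppose that an index $i$ of $\bt_1$ satisfies $\delta_i\neq0$ and $\delta_{<i}\delta_{\leq i}\leq0$. Then
\[|\delta_{<i}-\delta_{>i}|=|\delta_{<i}+\delta_{\leq i}|\leq|\delta_i|\leq n_i.\]
We have $|u_i|\leq|\delta_i|$, and the coordinates of $u_k$ are at most $n_k$ in absolute value. Hence $|u_i\cdot(u_{<i}-u_{>i})|\leq|\delta_i|(N-n_i)$. By (2.3), $\Re e_i/\delta_i\geq\Re s/d-N>0$.

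This applies to the first $i$ with $\delta_i\neq0$, and to the first $k>i$ with $\delta_i\delta_{\leq k}\leq0$. These two indices lie in one block of $\bt$, because $\bt$ is neutral. The numbers $\delta_i$ and $\delta_k$ have opposite signs, so $e_i/n_i\neq e_k/n_k$.
\end{pf}

\subsection{A truncation operator}

\pg{2.3.1.} Fix $s$. A \emph{system} $\phi$ attaches to each type $\bt$, with parabolic subgroup $Q$, a continuous function $\phi_\bt$ on $M_Q'(F)N_Q'(\A)\bs H'(\A)$ such that
\[\phi_\bt(ax)=e^{\la\lambda_\bt(s),H_Q(a)\ra}\phi_\bt(x),\qquad a\in A_Q^\infty.\]
Let $\eta_Q=\eta\,e^{-\la2\rho_{Q'},H_{Q'}(\cdot)\ra}$, and define
\begin{gather*}
\Lambda^T_\bt\phi(x)=\sum_{\bt_1\leq\bt}\eps_{P_1}^Q\sum_{\gamma\in P_1'(F)\bs Q'(F)}\hat\tau_{P_1}^Q(H_{P_1}(\gamma x)-T_{P_1})\,\phi_{\bt_1}(\gamma x),\\
i_\bt^T(\phi)=\int_{[M'_Q]^Q}\Lambda_\bt^T\phi(m)\,\eta_Q(m)\,dm,\qquad
I_\bt^T(\phi)=\int_{K'}i^T_\bt(R(k)\phi)\,\eta(k)\,dk.
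\end{gather*}
The sums are finite. As in \cite[\S2.4]{CL}, Langlands' combinatorial lemma gives
\begin{equation}\tag{2.4}
\phi_\bt(x)=\sum_{\bt_1\leq\bt}\ \sum_{\gamma\in P_1'(F)\bs Q'(F)}\tau_{P_1}^Q(H_{P_1}(\gamma x)-T_{P_1})\,\Lambda^T_{\bt_1}\phi(\gamma x).
\end{equation}

\pg{2.3.2. Convergence.} For $P\subset Q$, let $\phi_{\bt,P}$ be the sum of the $\phi_{\bt_1}$ with $\bt_1\leq\bt$ and $P_1=P$. A countable collection $(\phi^j)$ of systems is \emph{admissible} if there is a $B$ such that, for every $\bt$ and every $r\geq0$,
\[\sum_j|\phi^j_{\bt,P}(x)|\ll\|x\|_P^B,\qquad\sum_j|\phi^j_{\bt,P^+}(x)-\phi^j_{\bt,P}(x)|\ll_r\|x\|_P^B\,w_P^{P^+}(x)^{-r}\]
on $H'(\A)$. In the second bound, $P$ is maximal in $P^+\subset Q$.

\begin{stat}{Lemma 2.3.2.1}
If $(\phi^j)$ is admissible and $T$ is sufficiently regular, then $\sum_j|\Lambda_\bt^T\phi^j(mk)|$ is rapidly decreasing in $m\in[M_Q']^Q$, uniformly in $k\in K'$. Each bound is linear in finitely many of the implied constants above.
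\end{stat}

\begin{pf}
Insert the relative partition of unity of \cite[\S2.3]{CL} and use (2.1). This gives
\[\Lambda^T_\bt\phi^j(x)=\sum_{P_1\subset P_2\subset Q}\sum_{\gamma}F^{P_1}(\gamma x,T)\,\sigma_{P_1}^{P_2}(H_{P_1}(\gamma x)-T_{P_1})\sum_{P_1\subset P\subset P_2}\eps_P^Q\phi^j_{\bt,P}(\gamma x),\]
where $\gamma\in P_1'(F)\bs Q'(F)$. The term $P_1=Q$ has compact support.

Let $P_1\neq P_2$. For each simple root $\alpha$ of $P_2$ that is not a root of $M_{P_1}$, group the $P$ into pairs $P\subset P^+$ differing by $\alpha$. On the support of $F^{P_1}\sigma_{P_1}^{P_2}$ we have $w_P^{P^+}\gg d^{P_1}(\alpha,\cdot)$. So the absolute value of the inner sum, summed over $j$, is $O(\|\cdot\|^B_{P_1}d^{P_1}(\alpha,\cdot)^{-r})$ for every $\alpha$ and $r$.

Take the geometric mean over $\alpha$. By \cite[\S2.1]{CL} applied to $M_Q$, the function $F^{P_1}\sigma_{P_1}^{P_2}\prod_\alpha d^{P_1}(\alpha,\cdot)^{-r}$ is $O(\|\cdot\|_{P_1}^{-A})$ on $M_Q(\A)^1$ for any given $A$, once $r$ is large. Summing over $\gamma$ concludes the proof.
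\end{pf}

\pg{2.3.3. Dependence on $T$.} Let $\Gamma_P^Q$ be Arthur's compactly supported function \cite[\S2]{A2}, and put
\[\hat\Gamma_P^Q(\mu,Z)=\int_{\ago_P^Q}\Gamma_P^Q(Y,Z)e^{\la\mu,Y\ra}\,dY.\]
As a function of $Z$, this is an exponential polynomial of degree $<N$. It vanishes to order at least $\dim\ago_P^Q$ at $0$, and its Taylor coefficients are polynomials in $\mu$.

\begin{stat}{Lemma 2.3.3.1}
Suppose that the integrals $I_\bt^T(\phi)$ converge absolutely for one $T$ and all $\bt$.
\begin{enumerate}
\item They converge absolutely for all $T\in\ago_0$, and
\begin{equation}\tag{2.5}
I^{T+Z}_\bt(\phi)=\sum_{\bt_1\leq\bt}\hat\Gamma_{P_1}^Q(\mu_{\bt_1},Z_{P_1})\,e^{\mu^\bt_{\bt_1}(T)}\,I^T_{\bt_1}(\phi).
\end{equation}
\item Every exponent of the exponential polynomial $T\mapsto I^T_\bt(\phi)$ equals $\mu_{\bt_1}^\bt$ for some $\bt_1\leq\bt$ such that $I^T_{\bt_1}(\phi)$ has non-zero polynomial part.
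\item For $h\in M_Q'(\A)\cap M_Q(\A)^1$, the expression $\eta_Q(h)\,i_\bt^{T+Z}(R(h)\phi)$ equals
\begin{equation}\tag{2.6}
\sum_{\bt_1\leq\bt}e^{\mu_{\bt_1}^\bt(T)}\int_{K'\cap M_Q(\A)}\hat\Gamma_{P_1}^Q\bigl(\mu_{\bt_1},Z_{P_1}-H_{P_1}(kh^{-1})\bigr)\,i^T_{\bt_1}(R(k)\phi)\,\eta(k)\,dk,
\end{equation}
provided the latter converges absolutely.
\end{enumerate}
\end{stat}

\begin{pf}
We follow \cite[\S\S3.4--3.5]{CL}. For 3, replace $m$ by $mh^{-1}$. We have $H_P(xh^{-1})=H_P(x)+H_P(kh^{-1})$, where $k$ is the compact Iwasawa component of $x$. Insert the identity
\[\hat\tau_P^Q(Y-Z)=\sum_{P\subset P_1\subset Q}\eps_{P_1}^Q\hat\tau_P^{P_1}(Y)\Gamma_{P_1}^Q(Y,Z).\]
Unfold the sum over $P_1'(F)\bs Q'(F)$ and apply the Iwasawa decomposition. The integral over $\ago_{P_1}^Q$ produces $\hat\Gamma$. The same computation with $h=1$, integrated over $K'$, proves 1.

Differentiating (2.5) at $Z=0$ leaves only the $\bt_1$ with $\dim\ago_{P_1}^Q=1$. So a non-zero exponent of $I_\bt^T$ is the sum of such a $\mu_{\bt_1}^\bt$ and an exponent of $I^T_{\bt_1}$. Since $\mu^\bt_{\bt_1}+\mu^{\bt_1}_{\bt_2}=\mu^\bt_{\bt_2}$, assertion 2 follows by induction.
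\end{pf}

We record two further observations.

(a) If $P$ is the standard conjugate of $P_1$, then $i^T_{\bt_1}$ depends only on the component of $T$ in $\ago_0^P$, while $\mu_{\bt_1}^\bt(T)$ depends only on the component in $\ago_P$. Hence $e^{\mu_{\bt_1}^\bt(T)}i^T_{\bt_1}$ has zero polynomial part if $\mu_{\bt_1}^\bt\neq0$.

(b) Let $g$ be an exponential polynomial of degree $<N$ whose non-zero exponents lie in a finite set $E$, and suppose that $\mu(Z)\neq0$ for all $\mu\in E$. Let $\Upsilon(z)$ be the product of $\prod_{\mu\in E}(1-z/\mu(Z))^N$ with the Taylor polynomial of order $N$ of its inverse. Then $\Upsilon(\partial_Z)g$ is the polynomial part of $g$. The coefficients of $\Upsilon$ are polynomials in the $1/\mu(Z)$.

\section{Spectral expansion}

\subsection{Eisenstein series}

\pg{3.1.1.} Write $\xi\in\g$ as $(\xi_1,\xi_2)$, by restriction to the two eigenspaces of $\theta$. Let $Y$ be the variety of pairs $U=(U_1,U_2)$ of subspaces of $V$ of dimensions $p$ and $q$. For $U\in Y(F)$, choose $\xi\in\g(F)$ with $\mathrm{im}\,\xi_i=U_i$. For $\Phi\in\Sc(\g(\A))$ and $x=(x_1,x_2)\in G(\A)^2$, put
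\begin{gather*}
\varphi(x;U)=|x_1|^{-ps/N}|x_2|^{-qs/N}\int_{H(\A)}\Phi(x_1^{-1}\xi_1y_1,\,x_2^{-1}\xi_2y_2)\,|y|^s\,dy,\\
\Ec(x;\Phi,s)=\sum_{U\in Y(F)}\varphi(x;U).
\end{gather*}
Under the stabilizer of $U$, the function $\varphi$ transforms by the power $s/Nd$ of the modulus character. By Godement's criterion, $\Ec$ converges absolutely for $\Re s>Nd$. It then lies in a space $\Tc_B$, and its seminorms grow at most polynomially on vertical lines.

\begin{stat}{Proposition 3.1.1.1}
There is a non-zero polynomial $b_0$ with real roots such that $b_0(s)\Ec(\cdot;\Phi,s)$ is entire. Locally uniformly in $s$, it lies in a space $\Tc_B$ and is continuous in $\Phi$. We have $\Ec(x;\Phi,s)=\Ec(\iota x;\hat\Phi,Nd-s)$.
\end{stat}

\begin{pf}
This is essentially known, but we need the bounds. We remove the singular terms by a Hecke operator, a device used for the Siegel--Weil formula in \cite{Ic}.

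Choose a finite place $v$ at which $D$ splits, the additive character is unramified, and $\Phi=1_{\g(\mathcal O_v)}\otimes\Phi^v$. For $r\in\{pd,qd\}$, consider the element
\[\mathsf m_r=\sum_{j=0}^r(-1)^jq_v^{j(j-1)/2}\,1_{C_j}\]
of the spherical Hecke algebra of $GL_r(F_v)$, where $C_j$ is the double coset of $\mathrm{diag}(\varpi_v^{-1}1_j,1_{r-j})$. Let it act by right translations on the corresponding block of $\xi$.

For an integral block $\zeta$, the operator $1_{C_j}$ counts the $j$-dimensional subspaces of the kernel of $\zeta$ modulo $\varpi_v$. By M\"obius inversion, $\mathsf m_r$ transforms the characteristic function of the integral blocks into that of the blocks whose reduction has rank $r$.

The Fourier transform exchanges $\mathsf m_r$ and $\mathsf m_r^*(y)=|y|^{Nd}\mathsf m_r(y^{-1})$. Let $\Psi$ be the result of applying these four commuting operators to $\Phi$. Then $\Psi$ and $\hat\Psi$ vanish wherever a block fails to have full rank. Moreover $\Ec(\cdot;\Psi,s)=b_v(s)\Ec(\cdot;\Phi,s)$, where
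\[b_v(s)=\prod_{r=pd,\,qd}\ \prod_{j=0}^{r-1}(1-q_v^{j-s})(1-q_v^{j-Nd+s}).\]
Consequently
\[b_v(s)\Ec(x;\Phi,s)=|x_1|^{-ps/N}|x_2|^{-qs/N}\int_{[H]}\Theta(x,y)\,|y|^s\,dy,\]
with $\Theta(x,y)=\sum_{\xi\in\g(F)}\Psi(x_1^{-1}\xi_1y_1,x_2^{-1}\xi_2y_2)$.

By reduction theory, take $y=\mathrm{diag}(t_1,\dots,t_N)\omega$ with $t_j>0$ and $\omega$ bounded. Only matrices with all columns non-zero contribute. So, with $k=\dim_{\mathbb Q}V$, for every $A\geq k$ there is a $B$ such that
\[|\Theta(x,y)|\ll\|x\|^B\prod_j\min(t_j^{-k},t_j^{-A}).\]
After Poisson summation, the same argument gives the bound $\|x\|^B\prod_j\min(1,t_j^{A-k})$. The geometric mean of the two bounds decreases rapidly in $y$. Differentiation in $x$ changes only the archimedean part of $\Psi$. Thus $b_v\Ec$ is entire with the required bounds.

Poisson summation, together with $b_v(s)=b_v(Nd-s)$, gives the functional equation. Finally, for two places of different residue characteristics, the common zeros of the $b_v$ are integers in $[0,Nd]$, of order at most $4$.
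\end{pf}

\subsection{Spectral distributions}

\pg{3.2.1. Constant terms.} Let $\bt$ be a type with parabolic subgroup $P$. We say that $U$ \emph{has type} $\bt$ if $\dim U_1\cap V_j=p_{\leq j}$ and $\dim U_2\cap V_j=q_{\leq j}$ for all $j$. Let $Y_\bt$ be the variety of pairs of type $\bt$ that are graded by the $W_i$. It is a product of Grassmannians, and each $N_P(F)^2$-orbit of pairs of type $\bt$ meets $Y_\bt(F)$ exactly once.

For $\Re s>Nd$, the constant term of $\Ec$ along $P\times P$ is therefore the sum, over the types attached to $P$, of
\begin{equation}\tag{3.1}
\Ec_\bt(x)=\sum_{U\in Y_\bt(F)}\varphi_\bt(x;U),\qquad\varphi_\bt(x;U)=\int_{N_U(\A)\bs N_P(\A)^2}\varphi(nx;U)\,dn.
\end{equation}
Here $N_U$ is the stabilizer of $U$ in $N_P^2$. The constant term of $\Ec_\bt$ along a smaller $P_1\times P_1$ is the sum of the corresponding $\Ec_{\bt_1}$, $\bt_1\leq\bt$.

The function $\Ec_\bt$ is an eigenfunction of $(A_P^\infty)^2$ acting on the left. Its exponent in the first variable is
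\[sd\sum_i(p_i-pn_i/N)z_i+d^2\sum_{i<k}p_k(n_i-p_i)(z_i-z_k),\]
the second sum being a Jacobian. The exponent in the second variable is analogous. On the diagonal we obtain $\lambda_\bt(s)$.

The coefficient of $s$ in the pair of exponents determines $\bt$. So $\Ec_\bt$ is obtained from $\Ec_{P\times P}$ by applying a polynomial in one derivation along $(A_P^\infty)^2$, whose coefficients are rational in $s$ with real poles. Such derivations preserve $\Tc_B$. Hence the continuation and the bounds of Proposition 3.1.1.1 hold for every $\Ec_\bt$, with a larger $b_0$.

\pg{3.2.2.} Let $L$ be $G$ or $H'\times H'$, and let $\chi\in\X(L)$. Define a system $\phi^\chi=\phi^\chi(\Phi,s)$ by letting $\phi^\chi_\bt$ be the restriction of $(\Ec_\bt|_L)_\chi$ to the diagonal subgroup $H'(\A)$.

\begin{stat}{Proposition 3.2.2.1}
The collection $(b_0(s)\phi^\chi)_\chi$ is admissible, with constants bounded by seminorms of the $b_0(s)\Ec_\bt$.
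\end{stat}

\begin{pf}
The first bound follows from \S2.1.3. For the second, let $E$ and $E^+$ be the restrictions to $L$ of the constant terms of $b_0(s)\Ec_\bt$ along $P\times P$ and $P^+\times P^+$. Then
\[E^+_\chi-E_\chi=\bigl(E_\chi^+-(E^+_\chi)_{P_L}\bigr)+\bigl((E^+)_{P_L}-E\bigr)_\chi.\]
The first term is controlled by \S2.1.3 and Lemma 2.1.4.1 for $L$.

Lemma 2.1.4.1 for $G\times G$, averaged over $[N_{P_L}]$, shows that $(E^+)_{P_L}-E$ lies in $\Tc_w$ with $w=\|\cdot\|_P^B(w_P^{P^+})^{-r}$. Here $B$ does not depend on $r$. We conclude by \S2.1.3, since $B_0$ does not depend on $w$.
\end{pf}

\pg{3.2.3.} By Lemmas 2.3.2.1 and 2.3.3.1, for every $T$ the map $s\mapsto(b_0(s)I^T_\bt(\phi^\chi))_\chi$ is entire with values in $\ell^1$. It is continuous in $\Phi$, locally uniformly in $s$.

Apply observation (b) to (2.5), taking for $E$ the forms $\mu^\bt_{\bt_1}(s)$ that do not vanish identically in $s$. Outside a finite set of $s$, the constant term of $T\mapsto I_\bt^T(\phi^\chi)$ is then
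\begin{equation}\tag{3.2}
C_{\bt,\chi}(\Phi,s)=\sum_{\bt_1\leq\bt}r_{\bt_1}^\bt(s)\,I^0_{\bt_1}(\phi^\chi).
\end{equation}
The $r_{\bt_1}^\bt$ are rational functions with real poles, independent of $L$, $\chi$ and $\Phi$. We denote the meromorphic function $C_{G,\chi}(\Phi,s)$ by $J_\chi(\Phi,s)$ when $L=G$, and by $J^\vee_\chi(\Phi,s)$ when $L=H'\times H'$.

For both choices of $L$ we have $\sum_\chi\phi^\chi_\bt(x)=\Ec_\bt(x,x)$. This proves (1.3).

The function $\Lambda_G^T\phi^\chi$ is a sum over all rational parabolic subgroups containing $\theta'$, and it involves only the full constant terms of $\Ec$. So $\iota$ carries it to the analogous function for $D^{\mathrm{op}}$ and $\iota K$, with $T$ changed by a linear automorphism. The functional equations of Theorem 1.2.2.1 therefore follow from Proposition 3.1.1.1.

\subsection{Location of the poles}

\pg{3.3.1.} We first show that mixed types contribute no exponents.

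\begin{stat}{Proposition 3.3.1.1}
Let $\bt$ be mixed. For $\Re s>Nd$, outside a countable set, the polynomial parts of $i^T_\bt(\phi^\chi)$ and $I^T_\bt(\phi^\chi)$ vanish for all $\Phi$ and $\chi$.
\end{stat}

\begin{pf}
By (2.6), $i^T_\bt(\phi^\chi)$ is an exponential polynomial. Let $\ell(\Phi)$ be its polynomial part. Right translation by $h\in H'(\A)$ amounts to replacing $\Phi$ by $h\Phi=|h|^{-s}\Phi(h^{-1}\cdot)$. So it suffices to prove that $\ell=0$. We use induction on the order $\leq$.

\emph{Step 1: equivariance.} Take polynomial parts in (2.6) with $Z=0$. By observation (a), only the $\bt_1$ with $\mu_{\bt_1}^\bt(s)=0$ contribute. For all but finitely many $s$, this forces $\delta_i/n_i$ to be constant on each block of $\bt$. By the triangle inequality, such a $\bt_1$ is again mixed. So its term vanishes by induction, unless $\bt_1=\bt$.

Thus $\ell(h\Phi)=\eta_Q(h)^{-1}\ell(\Phi)$ for $h\in M_Q'(\A)\cap M_Q(\A)^1$. Taking the action of $A_Q^\infty$ into account, we get, for all $h=(h_i)\in M'_Q(\A)$,
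\begin{equation}\tag{3.3}
\ell(h\Phi)=\omega(h)\prod_i|h_i|^{s\delta_i/n_i}\,\ell(\Phi),
\end{equation}
where the character $\omega$ does not depend on $s$.

\emph{Step 2: localization.} Fix a finite place $v$ at which $D$ splits. Let $\Phi=\Phi_v\otimes\Phi^v$ with $\Phi^v$ fixed. By \S2.1.3, $\ell(\Phi)$ depends only on the restriction of $\Ec_\bt$ to $M_Q(\A)^2$. By (3.1), it therefore depends on $\Phi_v$ only through the restriction of $\varphi_{\bt,v}$ to $M_Q(F_v)^2$.

This restriction is a smooth section of an equivariant line bundle on $Y_\bt(F_v)$, and every smooth section occurs. Indeed, $\Phi_v\mapsto\varphi_v$ is onto the smooth sections on $Y(F_v)$. Compactly supported sections on the locally closed set of pairs of type $\bt$ extend to $Y(F_v)$. Finally, integration along the fibres of this set over $Y_\bt(F_v)$ is onto.

So $\ell$ is a distribution on this line bundle, equivariant under $M_Q'(F_v)$. By \cite[6.9 and 6.15]{BZ}, it vanishes if no orbit carries a non-zero distribution with the same equivariance. The stabilizer of $U$ acts on evaluation at $U$ by
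\[\bigl(|\det h_{|U_1}|\,|\det h_{|U_2}|\,|\det h|^{-1}\bigr)^s\]
times a character independent of $s$. If the orbit of $U$ carries such a distribution, this agrees with the character in (3.3) up to the modulus of the stabilizer.

\emph{Step 3: a cocharacter of the stabilizer.} Choose $i$ with $0<|\delta_i|<|u_i|$. By Morita equivalence we work with vector spaces over $F_v$, which multiplies all dimensions by $d$. The projections of $U_1\cap W_i$ and $U_2\cap W_i$ to the two eigenspaces of $\theta'$ in $W_i$ form a representation of a quiver of type $\tilde A_3$. For a representation of dimension $(a,b;a',b')$, put
\[n=a'+b',\qquad\delta=a+b-n,\qquad u=(a-b,\,a'-b').\]
The Tits form is
\[a^2+b^2+a'^2+b'^2-(a+b)(a'+b')=\tfrac12(\delta^2+u\cdot u).\]
It is at most $1$ on an indecomposable representation \cite{DR}. So an indecomposable representation with $\delta\neq0$ has $|u|\leq|\delta|$.

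If all the indecomposable summands of our representation had $\delta/n=\delta_i/n_i$, we would get $|u_i|\leq|\delta_i|$. Hence some summand has $\delta/n\neq\delta_i/n_i$.

Let $h$ act by a uniformizer on this summand, and trivially on a complementary summand and on the other blocks. Then $h\in M'_Q(F_v)$ fixes $U$. The condition of Step 2 forces $q_v^{s(\delta-n\delta_i/n_i)}$ to lie in a countable set that depends on neither $s$ nor $U$. This happens for only countably many $s$.
\end{pf}

\begin{stat}{Theorem 3.3.1.2}
If $\bt$ is neutral, then $(C_{\bt,\chi}(\Phi,s))_\chi$ is holomorphic with values in $\ell^1$ for $\Re s>Nd$, and is continuous in $\Phi$ there.
\end{stat}

\begin{pf}
Let $\Re s_0>Nd$. Let $E$ be the set of the $\mu_{\bt_1}^\bt$ that do not vanish identically in $s$ and for which $\bt_1$ is not mixed. By Lemma 2.3.3.1 and Proposition 3.3.1.1, for $s$ near $s_0$ outside a countable set, the non-zero exponents of $I^T_\bt(\phi^\chi)$ come from $E$.

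No element of $E$ vanishes at $s_0$. If $\bt_1$ is neutral this is because the exponent does not depend on $s$, and otherwise it is Lemma 2.2.1.1. Observation (b) then gives a formula of the shape (3.2) whose coefficients are holomorphic at $s_0$. The $I^0_{\bt_1}(\phi^\chi)$ are holomorphic at $s_0$ too, since the series (3.1) converge there.
\end{pf}

By the functional equation, there are no poles with $\Re s<0$ when $\bt=G$. Together with (3.2), this provides the polynomial $b$.

\subsection{Comparison with the modified kernel}

\pg{3.4.1.} Let $X\subset Y$ be the open set of complementary pairs. It is isomorphic to $G/H$. Let $\theta_U$ be the involution whose eigenspaces are $U_1$ and $U_2$. A point $U\in X(F)$ has neutral type with respect to $P$ exactly when $\theta_U\in P$.

For $f\in\Sc(G(\A))$, put $\varphi_f(x;U)=\int_{H(\A)}f(x^{-1}\xi y)\,dy$. For neutral $\bt$ with parabolic subgroup $P$, put
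\[\kappa_\bt(f)(x)=\int_{[N_P]}\ \sum_{U\in X(F)\text{ of type }\bt}\varphi_f(nx;U)\,dn,\qquad x\in G(\A).\]
Put $\kappa_\bt(f)=0$ for the other types. Let $\kappa^\chi(f)$ be obtained by taking $\chi$-components, and $\kappa^\of(f)$ by keeping only the $U$ with invariant $\of$. The set of $U$ with given neutral type and given invariant is stable under $N_P(F)$ \cite[\S4.2]{CL}.

All of these restrict to systems on $H'(\A)$. Integrating the modified kernels of \cite{CL} over $[H]$, as in \cite[\S4.4]{CL}, gives
\begin{equation}\tag{3.4}
J_\chi^T(f)=I^T_G(\kappa^\chi(f)),\qquad J_\of^T(f)=I^T_G(\kappa^\of(f)).
\end{equation}
For the first equality one uses that $K_{P,\chi,f}(\cdot,y)$ is the $\chi$-component of $K_{P,f}(\cdot,y)$.

\begin{stat}{Proposition 3.4.1.1}
Let $\bt$ be neutral. For $\Re s$ large, the series $\sum_\nu\sum_\chi I^T_\bt(\kappa^\chi(f^{(\nu)}))\nu^{-s}$ converges absolutely. For each $\chi$, the sum over $\nu$ is an exponential polynomial in $T$ with constant term $C_{\bt,\chi}(\Phi_s,s)$.
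\end{stat}

\begin{pf}
Take $\Phi=\Phi_s$, which vanishes on singular matrices. The map $s\mapsto\Phi_s$ is entire and has polynomial growth on vertical lines.

\emph{The constant terms on the diagonal.} For $x_1=x_2$, formula (3.1) involves $\Phi$ only at translates of the matrices $(n_1\xi_1,n_2\xi_2)$. If some $\delta_{\leq j}$ is positive, these matrices are singular, so $\Ec_{\bt_1}(x,x)=0$.

If $\bt_1$ is neutral, they are singular unless $U\in X$. For $U\in X$, the diagonal $N_{P_1}$-orbit of $U$ is closed in the $N_{P_1}^2$-orbit and has the same dimension. So the two orbits coincide, as do their Tamagawa measures. Thus $\Ec_{\bt_1}(x,x)=\kappa_{\bt_1}(f_s)(x)$.

\emph{Comparison of the truncations.} Insert (2.4) in the definition of $\Lambda_\bt^T\kappa^\chi(f_s)$. Given $\bt_1\leq\bt$, let $R$ be the stabilizer of those $V_j$ for which $\delta_{\leq j}=0$. The neutral types between $\bt_1$ and $\bt$ correspond to the parabolic subgroups between $R$ and $Q$. By M\"obius inversion of (2.1),
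\[\Lambda^T_\bt\kappa^\chi(f_s)(x)=\sum_{\bt_1\leq\bt}\eps_R^Q\sum_{\gamma\in P_1'(F)\bs Q'(F)}\sigma_{P_1}^R(H_{P_1}(\gamma x)-T_{P_1})\,\Lambda^T_{\bt_1}\phi^\chi(\gamma x).\]
Only types with all $\delta_{\leq j}\leq0$ occur. Integrating, we get
\begin{equation}\tag{3.5}
I^T_\bt(\kappa^\chi(f_s))=\sum_{\bt_1}\eps_R^Q\,e^{\mu_{\bt_1}^\bt(T)}\,I^T_{\bt_1}(\phi^\chi)\int_{\ago_{P_1}^Q}\sigma_{P_1}^R(Z)\,e^{\la\mu_{\bt_1}(s),Z\ra}\,dZ.
\end{equation}
The coefficient of $s$ in the last exponent is $d\sum_j\delta_{\leq j}(z_j-z_{j+1})$. On the support of $\sigma_{P_1}^R$ it is at most $-d\sum_{\alpha\in\Delta_{P_1}^R}\la\alpha,Z\ra$. By (2.2), everything converges absolutely for $\Re s$ large, including the sum over $\chi$. The bound has polynomial growth on vertical lines.

A neutral $\bt_1\neq\bt$ has $R=P_1\neq Q$ and contributes zero. A non-neutral $\bt_1$ has $\mu^\bt_{\bt_1}(s)\neq0$ for $\Re s$ large. By observation (a), the constant term of (3.5) is that of $I^T_\bt(\phi^\chi)$.

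\emph{The Dirichlet series.} Choose $\beta\in C_c^\infty(-\frac12,\frac12)$ with $\beta(0)=1$. Let $\tilde\beta_\nu$ be the Mellin transform of $\beta(\cdot-\nu)$. Then
\[f^{(\nu)}=\frac1{2\pi i}\int_{\Re s=\sigma}\tilde\beta_\nu(s)f_s\,ds,\qquad\tilde\beta_\nu(s)\ll_k\nu^{\sigma+k}|s|^{-k}.\]
Fix a large $\sigma$. It follows that the integral of $\sum_\chi|\Lambda^T_\bt\kappa^\chi(f^{(\nu)})\,\eta_Q|$ grows at most polynomially in $\nu$. So for $\Re s$ large we may integrate (1.2) term by term.
\end{pf}

The exponents of neutral types are fixed, so taking constant terms commutes with the sum over $\nu$. The case $\bt=G$ gives $J_\chi(f_s)=J_\chi(\Phi_s,s)$. This completes the proof of Theorem 1.2.2.1 and of assertion 2 of Theorem 1.2.1.1.

\begin{stat}{Corollary 3.4.1.2}
For neutral $\bt$, the Dirichlet series $\sum_\nu I^0_\bt(\kappa(f^{(\nu)}))\nu^{-s}$ converges for $\Re s$ large and extends holomorphically to $\Re s>Nd$. Its value at each point of this half-plane is continuous in $f_S$.
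\end{stat}

\begin{pf}
By (2.5), the constant terms of the $I^T_\bt(\kappa)$ are obtained from the $I^0_\bt(\kappa)$ by a unitriangular matrix, indexed by the neutral types and independent of $s$. Invert this matrix, sum over $\chi$, and apply Theorem 3.3.1.2.
\end{pf}

\subsection{Cuspidal terms}

\pg{3.5.1.} Put $G_n=GL_n(D)$. Let $\pi$ be a cuspidal representation of $G_n(\A)$ that is trivial on $A_{G_n}^\infty$ and is not a character. For $\Phi\in\Sc(M_n(D)(\A))$, define operators on its isotypic space by
\[\Zc(\Phi,\pi,z)=\int\Phi(g)|g|^z\pi(g)\,dg,\qquad\Zc^\vee(\Phi,\pi,z)=\int\Phi(g)|g|^z\pi(g^{-1})\,dg.\]
By \cite[\S13]{GJ} they are entire and bounded on vertical strips. Since derivatives can be moved onto $\Phi$, they are smoothing operators and decrease rapidly on vertical strips. Their unramified factors are $L^S(z-\frac{nd-1}2,\pi)$ and $L^S(z-\frac{nd-1}2,\pi^\vee)$.

\begin{stat}{Theorem 3.5.1.1}
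\begin{enumerate}
\item Let $N\geq2$ and let $\chi$ be the datum of a cuspidal representation $\Pi$ of $G(\A)$. Let $\mathcal P_H$ and $\mathcal P_{H',\eta}$ be the periods over $[H]^G$ and $[H']^G$, the latter twisted by $\eta$. Then, for all $s$,
\[J_\chi(\Phi,s)=\sum_{\psi}\mathcal P_{H',\eta}\bigl(\Zc(\Phi,\Pi,s)\psi\bigr)\,\overline{\mathcal P_H(\psi)},\]
where $\psi$ runs over an orthonormal basis adapted to the $K$-types.
\item Let $\theta=\theta'=\mathrm{diag}(1_n,-1_n)$ and $\eta^2=1$. Let $\Phi=\bigotimes\Phi_{ij}$ according to the four blocks of $\g$. Let $J_\pi^\vee$ be the sum of the $J^\vee_\chi$ over the data of $H'\times H'=G_n^4$ with first component $\pi$. Then, for all $s$, with $z_\pm=\frac s2\pm it$,
\[J_\pi^\vee(\Phi,s)=c\int_\R\mathrm{tr}\bigl[\Zc(\Phi_{11},\pi,z_+)\Zc^\vee(\Phi_{21},\pi,z_-)\Zc(\Phi_{22},\pi\eta,z_+)\Zc^\vee(\Phi_{12},\pi\eta,z_-)\bigr]dt.\]
The constant $c>0$ depends only on the measures.
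\end{enumerate}
\end{stat}

\begin{pf}
By analytic continuation we may take $\Re s$ large.

1. Only $\phi^\chi_G$ is non-zero. If $U_1\cap U_2\neq0$, the unipotent radical of the stabilizer of $U_1\cap U_2$ fixes $U$. Such terms of $\Ec(x,x)$ are therefore orthogonal to cusp forms. The remaining terms add up to $\int_{[H]}K_{\Phi|\cdot|^s}(x,y)\,dy$, and the formula follows.

2. Write $V=V^+\oplus V^-$ and $x=(x^+,x^-)\in H'$. The $\pi$-component in $x^+$ of $\Ec_\bt$ vanishes unless $V^+$ lies in a single block $W_i$. In that case, consider a term of (3.1). Let $A\subset B\subset V^+$ be the intersection of $U_1$ with $V^+$ and its projection to $V^+$.

If $A$ or $B$ is non-zero and proper, the unipotent radical of its stabilizer in $G_n$ fixes $U_1$. If $A=B\in\{0,V^+\}$, all of $G_n$ fixes $U_1$. In both cases the sum over the $G_n(F)$-orbit of $U_1$ is orthogonal to $\pi$. In the remaining case $A=0$ and $B=V^+$. Then $W_i=V$, and $U_1$ is the graph of an element of $G_n(F)$.

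So no truncation occurs. Write $\Ec=E_1\otimes E_2$, and put $f_{ij}=\Phi_{ij}|\cdot|^{s/2}$ and $f^\vee(g)=f(g^{-1})$. The graphs contribute $K_{h_1}(x^+,x^-)$ to $E_1$ and $K_{h_2}(x^-,x^+)$ to $\eta E_2$, where
\[h_1=f_{11}*f_{21}^\vee,\qquad h_2=(\eta f_{22})*(\eta f_{12})^\vee.\]
The $\pi$-component of $E_1$ is the bounded kernel $K_{h_1}^\pi$. By the argument above, the other terms of $\eta E_2$ pair to zero with it. Since $h_2$ is integrable, $J_\pi^\vee$ is a positive multiple of
\[\int_{[G_n]^1}\int_{[G_n]}K_{h_2}(x^-,x^+)K^\pi_{h_1}(x^+,x^-)\,dx^+dx^-.\]
This is a positive multiple of $\int_\R\mathrm{tr}\,(\pi|\cdot|^{it})(h_1*h_2)\,dt$.
\end{pf}

\section{Geometric expansion}

\subsection{Semistable pairs}

\pg{4.1.1.} Let $x\in G(\A)$ and let $W\subset V$ be a subspace. Choose $\gamma\in G(F)$ such that $\gamma W$ is spanned by the first basis vectors, and write $\gamma x=bk$ with $b$ upper triangular and $k\in K$. Put $\deg_xW=\log|b_{|\gamma W}|$. Extend the degree additively to subquotients, and put $\slope=\deg/\dim$. If $\alpha\in\Delta_P$ separates $W_j$ from $W_{j+1}$, then $\slope W_j-\slope W_{j+1}=d\la\alpha,H_P(x)\ra$.

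We need two standard facts (see \cite{Gr}). First,
\[\deg(W+W')+\deg(W\cap W')\geq\deg W+\deg W',\]
because the natural map $W/(W\cap W')\to(W+W')/W'$ does not increase the local norms defined by $x$. So Harder--Narasimhan filtrations exist, and are unique, within any family of subspaces closed under sums and intersections.

Second, let $m',m''$ be adelic automorphisms of spaces $W',W''$, and let $0\neq\psi\in\mathrm{Hom}_D(W',W'')$. Suppose that the finite part of $\tilde\psi=m''^{-1}\psi m'$ lies in a fixed compact set. Then
\begin{equation}\tag{4.1}
\slope_{m'}(W'/\ker\psi)-\slope_{m''}(\mathrm{im}\,\psi)\leq d[F:\mathbb Q]\log\|\tilde\psi_\infty\|+O(1).
\end{equation}
Indeed, by the Iwasawa decomposition and the product formula, the difference of the degrees is $\log|g|$. Here $g$ is a square block of $k''\tilde\psi k'$, for some $k',k''$ in the maximal compact subgroups.

\pg{4.1.2.} For $U\in X(F)$, call \emph{submodule} a subspace stable under both $\theta_U$ and $\theta'$. In this section all types are neutral.

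Let $X_\bt(x)$ be the set of $U\in X(F)$ of type $\bt$ such that each $V_j/V_{j-1}$ is semistable, that is, has no submodule of larger slope. This set is stable under $N_Q(F)$, and depends only on $A_Q^\infty N_Q(\A)x$. For $h\in C_c(G(\A))$, put
\[M_\bt(h)=\int_{K'}\int_{[M_Q']^Q}\int_{[N_Q]}\sum_{U\in X_\bt(mk)}\varphi_h(nmk;U)\,|\eta_Q(m)|\,dn\,dm\,dk.\]
This is a positive linear form, independent of $\eta$. Its finiteness is proved below.

\subsection{Bounds for the geometric distributions}

\pg{4.2.1.} Fix a compact open subgroup $J\subset G(\A_f)$. In this subsection $f\in C_c^\infty(G(\A))$ is left $J$-invariant. Let $x\in H'(\A)$, and let $\Xi\subset X_{\bt_1}(x)$ be stable under $N_{P_1}(F)$. For $P\supset P_1$, put
\[S_P(x;f)=\int_{[N_P]}\sum_{U\in\Xi}\varphi_f(nx;U)\,dn.\]
The point of the next lemma is that it is uniform in the support of $f$.

\begin{stat}{Lemma 4.2.1.1}
For every $r\geq0$ there is a finite set $\mathfrak F$ in the enveloping algebra, depending only on $r$ and $J$, with the following property. Let $P_1\subset P\subset P^+$, with $\Delta_{P_1}^{P^+}\setminus\Delta_{P_1}^P=\{\alpha\}$. If $\tau_{P_1}^{P^+}(H_{P_1}(x))=1$, then
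\[\Bigl|\int_{[N_P']}S_{P^+}(nx;f)\,dn-S_P(x;f)\Bigr|\leq e^{-r\la\alpha,H_{P_1}(x)\ra}\sum_{z\in\mathfrak F}S_P(x;|L(z)f|),\]
where $L(z)$ denotes left differentiation.
\end{stat}

\begin{pf}
We treat each $N_P(F)$-orbit in $\Xi$ separately. Such an orbit contains a point $U$ with $\theta_U\in M_P$. Let $W',W''$ be the consecutive blocks of $P$ that are merged in $P^+$, and let $\vgo=\mathrm{Hom}_D(W'',W')$.

The contribution $g(v)$ of the orbit to $S_{P^+}((1+v)x;f)$ is a smooth function on $[\vgo]$. It is invariant under $\vgo^{\theta_U}(\A)$, since that group fixes $U$ and $\vgo$ is abelian. Expand $g$ in a Fourier series indexed by $\psi\in\mathrm{Hom}_D(W',W'')$. The term $\psi=0$ is the contribution of the orbit to $S_P(x;f)$. After averaging over $[\vgo^{\theta'}]$, only the $\psi$ that anticommute with both $\theta_U$ and $\theta'$ remain.

The kernel and the image of such a $\psi$ are submodules. The flag of $P_1$ filters $W'$ and $W''$ by submodules whose successive quotients are semistable, with decreasing slopes. Hence, for $\psi\neq0$,
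\begin{equation}\tag{4.2}
\slope(W'/\ker\psi)-\slope(\mathrm{im}\,\psi)\geq d\la\alpha,H_{P_1}(x)\ra.
\end{equation}

Let $m',m''$ be the components on $W',W''$ of the Levi part of $x$, and put $\tilde\psi=m''^{-1}\psi m'$. If $\hat g(\psi)\neq0$, the finite part of $\tilde\psi$ lies in a compact open subgroup that depends only on $J$. Integrating by parts $k$ times bounds $|\hat g(\psi)|$ by $\|\tilde\psi_\infty\|^{-k}$ times the contribution of the orbit to $\sum_zS_P(x;|L(z)f|)$, for a fixed finite set of $z$.

The $\tilde\psi_\infty$ in question lie in an additive subgroup of a fixed Euclidean space. By (4.1) and (4.2), the non-zero elements of this subgroup have norm at least
\[\lambda=c\,e^{\la\alpha,H_{P_1}(x)\ra/[F:\mathbb Q]},\]
where $c>0$ depends only on $J$. By a packing argument, $\sum_{\psi\neq0}\|\tilde\psi_\infty\|^{-k}\ll\lambda^{-k}$ for $k$ large.
\end{pf}

\pg{4.2.2.} For a finite set $\mathfrak F$ and a compact set $\Omega\subset G(F_\infty)$, put
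\[f^\sharp(g)=\sum_{z\in\mathfrak F}\ \sup_{\omega\in\Omega}|L(z)f(\omega g)|.\]

\begin{stat}{Proposition 4.2.2.1}
The integrals $M_\bt(h)$ and $I^0_\bt(\kappa^\of(f))$ converge absolutely. There are $\mathfrak F$ and $\Omega$, depending only on $J$, such that
\begin{equation}\tag{4.3}
\sum_\of|I^0_\bt(\kappa^\of(f))|\leq\sum_{\bt_1\leq\bt}M_{\bt_1}(f^\sharp),
\end{equation}
and, if $\eta=1$,
\begin{equation}\tag{4.4}
|I^0_\bt(\kappa(f))-M_\bt(f)|\leq\sum_{\bt_1<\bt}M_{\bt_1}(f^\sharp).
\end{equation}
\end{stat}

\begin{pf}
Let $S_P^{\bt_1,\of}$ denote $S_P$ when $\Xi$ is the set of points of $X_{\bt_1}(x)$ with invariant $\of$.

If $\theta_U\in P$, refine the flag of $P$ by the Harder--Narasimhan filtrations of its quotients, taken among submodules. This gives a unique pair $(\bt_1,\gamma)$, with $P_1\subset P$ and $\gamma\in P_1'(F)\bs P'(F)$, such that $\gamma U\in X_{\bt_1}(\gamma x)$ and $\tau_{P_1}^P(H_{P_1}(\gamma x))=1$. With (2.1), we obtain
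\begin{equation}\tag{4.5}
\Lambda^0_\bt\kappa^\of(f)(x)=\sum_{\bt_1\leq\bt}\ \sum_{P_1\subset P_2\subset Q}\ \sum_{\gamma\in P_1'(F)\bs Q'(F)}\sigma_{P_1}^{P_2}(H_{P_1}(\gamma x))\,S^{\bt_1,\of}_{1,2}(\gamma x),
\end{equation}
where $S_{1,2}^{\bt_1,\of}=\sum_{P_1\subset P\subset P_2}\eps_P^QS_P^{\bt_1,\of}(\cdot;f)$.

The term $\bt_1=\bt$ contributes at most $M_\bt(|f|)$ to the left side of (4.3). When $\eta=1$, it contributes exactly $M_\bt(f)$ to $I^0_\bt(\kappa(f))$.

Let $\bt_1<\bt$ and $P_1\neq P_2$. Suppose that $Z=H_{P_1}(x)\in\ago_{P_1}^Q$ lies in the support of $\sigma_{P_1}^{P_2}$. We claim that for every $r$, with suitable $\mathfrak F$ and $\Omega$,
\begin{equation}\tag{4.6}
\Bigl|\int_{[N'_{P_1}]}S^{\bt_1,\of}_{1,2}(nx)\,dn\Bigr|\leq e^{-r\|Z\|}\,S_{P_1}^{\bt_1,\of}(x;f^\sharp).
\end{equation}

Choose $\alpha\in\Delta_{P_1}^{P_2}$ with $\la\alpha,Z\ra$ maximal, so that $\|Z\|\ll\la\alpha,Z\ra$ by (2.2). Group the $P$ into pairs differing by $\alpha$ and apply Lemma 4.2.1.1. This gives the factor $e^{-r\|Z\|}$, multiplied by averages over $[N_{P_1}']$ of terms $S_P(\cdot;h)$ with $h=|L(z)f|$.

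A non-negative function $h$ is dominated by the smooth function $\beta*\sup_{\omega\in\Omega_0}h(\omega\,\cdot)$. Here $\Omega_0$ is a symmetric compact neighbourhood of $1$ in $G(F_\infty)$, and $\beta\geq0$ is a bump function of mass one supported in $\Omega_0$. The left derivatives of this function are $O(\sup_{\omega\in\Omega_0^2}h(\omega\,\cdot))$. We may therefore apply the lemma repeatedly with $r=0$, descending from $P$ to $P_1$. This proves (4.6).

Now unfold (4.5), use the Iwasawa decomposition, and integrate over $[N'_{P_1}]$ first. The integral over $\ago_{P_1}^Q$ is at most $\int e^{-r\|Z\|+\la\mu_{\bt_1},Z\ra}dZ$, which is finite for a fixed large $r$. After summation over $\of$, what remains is $M_{\bt_1}(f^\sharp)$. This gives (4.3) and (4.4).

It remains to justify the unfolding, and for this the constants may depend on $f$. Suppose that $U\in X_{\bt_1}(x)$ and that $\varphi_f(nx;U)\neq0$ for some $n\in N_{P_1}(\A)$. Let $m$ be the Levi part of $x$. Then the involutions that $\theta_U$ and $\theta'$ induce on each $W_i$ become bounded after conjugation by $m$.

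Let $W$ be a proper non-zero step of the Harder--Narasimhan filtration of $W_i$, taken among \emph{all} subspaces. By semistability, $W$ is not a submodule. So one of the two involutions induces a non-zero map $W\to W_i/W$, and (4.1) bounds the jump of the slopes at $W$. By Mahler's criterion, $m$ stays in a compact set modulo $M'_{P_1}(F)A_{P_1}^\infty$.

This proves that $M_{\bt_1}$ is finite on compactly supported functions. It also shows that on this set (4.2) holds for \emph{every} $\psi\neq0$, up to $O_f(1)$. The proof of (4.6) then applies without the average over $[N'_{P_1}]$, with a constant depending on $f$. So each term of (4.5) is absolutely integrable, even after summation over $\of$.
\end{pf}

\subsection{The trace formula for $\Re s>Nd$}

\pg{4.3.1.} For $h_S\in C_c(G(F_S))$, define $h^{(\nu)}$ as in (1.2). If $h_S\geq0$, put
\[\mathcal M_{\bt,\sigma}(h_S)=\sum_{\nu\geq1}M_\bt(h^{(\nu)})\,\nu^{-\sigma}\in[0,\infty].\]

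\begin{stat}{Proposition 4.3.1.1}
For $\sigma>Nd$, the functional $\mathcal M_{\bt,\sigma}$ is a tempered positive measure. That is, for every compact subset $C$ of the non-archimedean part of $G(F_S)$, some negative power of the height is integrable over $G(F_\infty)\times C$.
\end{stat}

\begin{pf}
We take $\eta=1$ and use induction on $\bt$. Let $f_S\geq0$ be smooth and compactly supported. All the $f^{(\nu)}$ are left invariant under one subgroup $J=J_SK^S$, and $(f^{(\nu)})^\sharp=(f^\sharp)^{(\nu)}$.

By (4.4) and the induction hypothesis, the difference of the two Dirichlet series
\[\sum_\nu M_\bt(f^{(\nu)})\nu^{-s}\qquad\text{and}\qquad\sum_\nu I^0_\bt(\kappa(f^{(\nu)}))\nu^{-s}\]
converges absolutely for $\Re s>Nd$. At $s=\sigma$, it is bounded by a continuous seminorm of $f_S$.

By Corollary 3.4.1.2, the first series therefore converges for $\Re s$ large and extends holomorphically to $\Re s>Nd$. Its coefficients are non-negative. By Landau's theorem, it converges for $\Re s>Nd$. The same corollary shows that $\mathcal M_{\bt,\sigma}(f_S)$ is bounded by a continuous seminorm of $f_S$.

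Apply this bound to the right translates of a fixed bump function by elements $g\in G(F_\infty)$. Their measures are bounded by a power of $\|g\|$. Summing over a separated net of such $g$ proves temperedness.
\end{pf}

\pg{4.3.2. Proof of assertions 1 and 3 of Theorem 1.2.1.1.} Suppose first that $f_S$ has compact support. By (3.4) and (2.5), $J_\of(f^{(\nu)})$ is a linear combination of the $I^0_\bt(\kappa^\of(f^{(\nu)}))$, with coefficients independent of $\of$, $\nu$ and $f$. So (4.3) gives
\[\sum_\nu\sum_\of|J_\of(f^{(\nu)})|\,\nu^{-\sigma}\ll\sum_\bt\mathcal M_{\bt,\sigma}(f_S^\sharp).\]
Fix the level and the non-archimedean support. By Proposition 4.3.1.1, the right side is then bounded by a Schwartz seminorm of $f_S$. Each $J_\of$ is continuous, so the bound extends to all Schwartz functions by density and Fatou's lemma. This proves assertion 1.

For $\Re s$ large, assertion 3 follows by summing (1.1) over the $f^{(\nu)}$. By assertions 1 and 2, both of its sides are holomorphic for $\Re s>Nd$. So it holds in that half-plane.\hfill$\square$

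\pg{4.3.3. Proof of assertion 4.} Let $N=2n$, $p=p'=n$ and $\eta=1$. Let $S$ contain a finite place $v$ at which $D$ splits. Consider the set of $g\in G(F_v)$ such that $\theta'$ and $g\theta g^{-1}$ have no common non-zero proper invariant subspace in $F_v^{Nd}$.

This set is open. It is also non-empty: take for $U_1$ and $U_2$ the graphs of $1$ and of a matrix $A\in GL_{nd}(F_v)$, $A\neq1$, with irreducible characteristic polynomial.

Let $f_S\geq0$ be non-zero and supported, at $v$, in this set. Then $\kappa^\of_\bt(f^{(\nu)})$ vanishes on $H'(\A)$ for $\bt\neq G$. So all the $J_\of(f^{(\nu)})$ are non-negative, and for $\sigma>Nd$
\[\sum_\nu\sum_\of J_\of(f^{(\nu)})\,\nu^{-\sigma}=\int_{[H']^G}\Ec(x,x;\Phi_\sigma,\sigma)\,dx.\]
For $\sigma$ near $Nd$ we have $\Phi_\sigma\geq\Psi_1\otimes\Psi_2$, with fixed non-zero Schwartz functions $\Psi_i\geq0$ of the two column blocks. The Eisenstein series of each $\Psi_i$ has a pole at $s=Nd$, the edge of its domain of convergence, and its residue there is a positive constant. By Fatou's lemma, the right side tends to $+\infty$ as $\sigma$ decreases to $Nd$. Hence the series diverges at $\sigma=Nd$.\hfill$\square$

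\end{document}
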